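\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\WL}{\textup{\textsf{WL}}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\multiset}[1]{\left\{\!\!\left\{#1\right\}\!\!\right\}}
\DeclareMathOperator{\atp}{atp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\In}{In}

\title{Weisfeiler--Leman and Cospectrality}
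\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rattan and Seppelt (SODA 2023) characterised indistinguishability after $d$ iterations of the $k$-dimensional Weisfeiler--Leman algorithm ($k$-\WL) by a system of matrix equations. It involves a family of matrices whose entries depend only on atomic types of $(k+d)$-tuples of vertices. We show that plain cospectrality of a single matrix of this kind is enough. The matrix can be chosen to be the adjacency matrix of a forest on $O(n^{k+d})$ vertices, or to be given by a rule with real weights that does not depend on the number $n$ of vertices.

We also show that tuples of length $k+d$ are necessary for all $k,d\ge1$, even for arbitrary families of matrices and for simultaneous orthogonal similarity. The stable colouring admits no comparable characterisation. Already for $1$-\WL, it requires tuples of length more than $n/\log^4 n$, whereas length $n$ trivially suffices.
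\end{abstract}

\section{Introduction}

The spectrum of a graph matrix and the colouring computed by the $k$-dimensional Weisfeiler--Leman algorithm ($k$-\WL) are two classical means of telling graphs apart. In one direction, their relationship is well understood. The adjacency spectrum is determined by $2$-\WL, and the spectrum of the $k$-th symmetric power is determined by $2k$-\WL{} \cite{AIP,BP}. F\"urer's invariants \cite{Furer}, which add eigenspace projections to the eigenvalues, have been located precisely below $2$-\WL{} \cite{RS,AFKV,Gai}.

This paper is about the other direction: can $k$-\WL{} be recovered from a spectrum? The strongest answer known to us is the following. Call a matrix \emph{pseudo-stochastic} if each of its rows and columns sums to one.

\begin{theorem}[{Rattan and Seppelt \cite[Theorem~1.5]{RS}}]\label{thm:rs}
For $k\ge1$ and $d\ge0$, there is an explicit finite family $\mathcal A_k^d$ of matrix maps with the following property. Two graphs $G$ and $H$ are indistinguishable after $d$ iterations of $k$-\WL{} if and only if some pseudo-stochastic matrix $X$ satisfies $XA(G)=A(H)X$ for all $A\in\mathcal A_k^d$.
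\end{theorem}

Its authors point out two limitations. The condition is not one of cospectrality, and it concerns a fixed number of iterations rather than the stable colouring. Related work gives linear equations for homomorphism indistinguishability over graphs of bounded treedepth or pathwidth \cite{GRS}, and a canonical multiplicity automaton for bounded pathwidth \cite{Cerny}. These descriptions also involve many matrices at once. We remove the first limitation and prove that the second cannot be removed.

For such questions to have content, the matrices must be restricted. Otherwise, one could write the output of $k$-\WL{} into a $1\times1$ matrix. We require that each entry only inspects the equalities and adjacencies among the vertices which index it, that is, their \emph{atomic type} $\atp$.

\begin{definition}\label{def:atomic}
A \emph{format} is a finite non-empty set of \emph{sorts} $s$, each with a \emph{length} $|s|\ge0$. Its \emph{arity} is the largest length. An \emph{atomic matrix map} of this format assigns to every $n$-vertex graph $G$ a complex matrix whose rows and columns are indexed by the pairs $(s,\bv)$ with $\bv\in V(G)^{|s|}$. The entry at $((s,\bv),(s',\bw))$ must be a function of $s$, $s'$, and $\atp(G,\bv\bw)$.

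The format and the function may depend on $n$. If they do not, the map is \emph{uniform}.
\end{definition}

The adjacency matrix and the Seidel matrix are uniform atomic maps of arity one. The members of $\mathcal A_k^d$ are uniform atomic maps of arity $k+d$, since they count homomorphisms from graphs all of whose vertices are labelled \cite[Definition~4.6]{RS}.

\subsection{Our Results: One spectrum for $d$ iterations of $k$-\WL}

Our main theorem replaces the system of equations in Theorem~\ref{thm:rs} by the eigenvalues of one matrix, without increasing the arity.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $d\ge0$. There are explicit atomic matrix maps $M$ and $T$ of arity $k+d$, with $O_{k,d}(n^{k+d})$ rows on $n$-vertex graphs, such that $M$ is uniform, real, and symmetric, $T(G)$ is always the adjacency matrix of a forest, and the following are equivalent for all graphs $G$ and $H$:
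\begin{enumerate}[noitemsep]
\item $G$ and $H$ are indistinguishable after $d$ iterations of $k$-\WL.\label{m1}
\item $M(G)$ and $M(H)$ are cospectral.\label{m2}
\item $T(G)$ and $T(H)$ are cospectral.\label{m3}
\end{enumerate}
\end{theorem}

Both maps start from the unfolding of $k$-\WL{} into a labelled forest, a standard device, cf.\ \cite{DGR}. The difficulty is that spectra are poor invariants of forests: almost every tree has a cospectral mate \cite{Schwenk}.

For $M$, we put algebraically independent weights on the diagonal. This is a determinantal form of the idea of Miller and Reif \cite{MR} to encode a rooted tree by a polynomial with one variable per height; see also \cite{Liu}. For $T$, no weights are available. Instead, we attach paths to the nodes, at the price of a constant factor in size. A $2$-adic argument shows that each rooted subtree then has an eigenvalue whose algebraic degree is so large that it identifies the subtree. Eisenstein's criterion has been applied to characteristic polynomials of graphs before, for the purpose of constructing irreducible ones \cite{YLZH}.

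\subsection{Our Results: Lower bounds on the arity}

The lower bounds hold for a relation which is at least as fine as every linear-algebraic condition mentioned so far.

\begin{definition}\label{def:similar}
Two graphs $G$ and $H$ with the same number of vertices are \emph{$r$-similar} if, for every format of arity at most $r$, there is an orthogonal pseudo-stochastic matrix $X$ such that $XA(G)=A(H)X$ for all atomic matrix maps $A$ of this format.
\end{definition}

In particular, $r$-similar graphs are cospectral with respect to all atomic maps of arity at most $r$, and with respect to all polynomials in such maps.

\begin{theorem}\label{thm:arity}
Let $k,d\ge1$. For every sufficiently large $n$, there are $(k+d-1)$-similar graphs on $n$ vertices which are distinguished after $d$ iterations of $k$-\WL.
\end{theorem}

Thus the arity $k+d$ in Theorems~\ref{thm:rs} and~\ref{thm:main} is optimal. So is the order $n^{k+d}$ of the number of rows, among atomic maps. For the stable colouring, arity $n$ is enough for a trivial reason: the atomic type of an enumeration of $V(G)$ determines $G$, so a diagonal entry can hold a code for the output of $k$-\WL. This is best possible up to a polylogarithmic factor, even for $k=1$.

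\begin{theorem}\label{thm:stable}
For every sufficiently large $n$, there are $\lfloor n/\log^4n\rfloor$-similar graphs on $n$ vertices which are distinguished by $1$-\WL, and hence by $k$-\WL{} for every $k\ge1$.
\end{theorem}

\begin{corollary}\label{cor:pw}
For every sufficiently large $n$, there are $n$-vertex graphs which are distinguished by $1$-\WL{} but homomorphism indistinguishable over all graphs of pathwidth less than $\lfloor n/\log^4n\rfloor$.
\end{corollary}

By \cite[Theorem~1.1]{GRS}, the level-$\lfloor n/\log^4 n\rfloor$ linear relaxation $\mathsf L_{\mathrm{iso}}$ of graph isomorphism has a rational solution for these graphs. Nevertheless, they are not even fractionally isomorphic \cite{Tinhofer}.

The closest earlier lower bound is due to Seppelt \cite{Seppelt}, who showed that the class of graphs of pathwidth at most $k$ is closed under Roberson's weak oddomorphisms \cite{Roberson}. Applied to binary trees, this already implies that no fixed arity captures $1$-\WL, with a bound that is logarithmic in $n$. Lichter and Vinall-Smeeth \cite{LV} recently bounded a different parameter, the number of vertices of a distinguishing graph of bounded treewidth.

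The proofs of Theorems~\ref{thm:arity} and~\ref{thm:stable} share three steps.
\begin{enumerate}
\item \emph{Encode a linear system over $\F$ as a pair of graphs.} We use the construction of Cai, F\"urer, and Immerman \cite{CFI}, in a form that covers the variants in \cite{BG,Roberson}.
\item \emph{Expand traces into characters.} A product of atomic matrices can only separate the two graphs if the equations can be summed to a contradiction while every partial sum stays small. We call such a summation an odd sweep.
\item \emph{Rule out odd sweeps.} For Theorem~\ref{thm:arity}, we use a tree of large degree. For Theorem~\ref{thm:stable}, we build a linear circuit whose recursive shape is borrowed from the hard pebbling instances of Paul, Tarjan, and Celoni \cite{PTC}. Since sums over $\F$ can cancel, we analyse it directly rather than through a pebbling bound.
\end{enumerate}

\section{Preliminaries}

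Graphs are finite, simple, undirected, and non-empty. We write $[k]=\{1,\dots,k\}$, and $\lambda$ is the variable of characteristic polynomials. Logarithms are binary. The weight of a vector $x$ over $\F$ is denoted by $|x|$.

\subsection{Weisfeiler--Leman}

We follow the conventions of \cite{RS}. Two tuples have the same atomic type if mapping one to the other entry by entry is a partial isomorphism. For $\bv\in V(G)^k$, let $\bv[i/w]$ be $\bv$ with $w$ substituted for its $i$-th entry. Put $\WL_k^0(G,\bv)=\atp(G,\bv)$, and let $\WL_k^{j+1}(G,\bv)$ be the pair consisting of $\WL_k^j(G,\bv)$ and the multiset
\begin{equation}\label{eq:wl}
\multiset{\big(\atp(G,\bv w),\WL_k^j(G,\bv[1/w]),\dots,\WL_k^j(G,\bv[k/w])\big)\ \middle|\ w\in V(G)}.
\end{equation}
Two graphs are \emph{indistinguishable after $d$ iterations} if their multisets of $\WL_k^d$-colours agree. They are \emph{distinguished by $k$-\WL} if this fails for some $d$.

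We use the following standard fact. Colour the disjoint union of $G$ and $H$ by its coarsest equitable partition, so that vertices of equal colour have equally many neighbours in each colour class. Then $1$-\WL{} distinguishes $G$ and $H$ if and only if some class has different sizes in $G$ and in $H$.

\subsection{Characteristic Polynomials}

Let $N$ be a real matrix that agrees off the diagonal with the adjacency matrix of a rooted forest. For a node $x$, let $N_x$ be the principal submatrix on the subtree rooted at $x$. Put
\[
\Phi_x=\det(\lambda I-N_x),\qquad D_x=\Phi_x\Big/\prod_{c\text{ child of }x}\Phi_c .
\]
The following recursion is well known.

\begin{lemma}\label{lem:schur}
$D_x=\lambda-N(x,x)-\sum_{c\text{ child of }x}1/D_c$, and $\det(\lambda I-N)=\prod_xD_x$.
\end{lemma}
\begin{proof}
Deleting $x$ from $N_x$ leaves the direct sum of the $N_c$. By Cramer's rule, the $(c,c)$-entry of $(\lambda I-N_c)^{-1}$ is $1/D_c$. So the first identity is the Schur complement formula. The product in the second one telescopes.
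\end{proof}

Let $\nu$ be the $2$-adic valuation. The \emph{Newton polygon} of $R=\sum R_i\lambda^i\in\Z[\lambda]$ is the lower convex hull of the points $(i,\nu(R_i))$ with $R_i\neq0$. If it has an edge of slope $-1/m$, then $R$ has a root of valuation $1/m$ in the algebraic closure of $\Q_2$ \cite[Section~II.6]{Neukirch}. Such a root generates an extension of ramification index at least $m$. Hence $R$ has an irreducible factor of degree at least $m$ over $\Q$.

\subsection{Specht--Wiegmann Theorem}

\begin{theorem}[{Specht and Wiegmann, see \cite[Theorem~3.1]{GRS}}]\label{thm:specht}
Let $(A_i)$ and $(B_i)$ be families of real square matrices over the same index set. Suppose that every word in the $A_i$ and $A_i^T$, including the empty word, has the same trace as the corresponding word in the $B_i$ and $B_i^T$. Then some orthogonal matrix $X$ satisfies $XA_i=B_iX$ for all $i$.
\end{theorem}

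\section{Cospectrality for $k$-\WL{} after $d$ Iterations}

In this section, we prove Theorem~\ref{thm:main}. Fix $k\ge1$ and $d\ge0$.

\subsection{Unfolding}

The \emph{unfolding} $U(G)$ is the following labelled rooted forest. Its nodes are the words $\bv\,w_1i_1w_2i_2\cdots$ in which a tuple $\bv\in V(G)^k$ is followed by at most $2d$ letters, taken alternately from $V(G)$ and from $[k]$. The roots are the tuples $\bv$, and the parent of any other node is obtained by deleting its last letter. Thus leaves have height $0$ and roots have height $2d$.

A node $x=\bv\,w_1i_1\cdots w_ji_j$ of even height has \emph{position} $\pi(x)=\bv[i_1/w_1]\cdots[i_j/w_j]$. Its label is $(i_j,\atp(G,\pi(x)))$, where $i_0=0$. Its child $xw$ has the label $\atp(G,\pi(x)w)$. We number the possible labels by $1,\dots,q$, where $q$ depends only on $k$, and write $\tau(x)\in[q]$ for the label of $x$.

For nodes $x$ and $y$ of the same height, possibly in different unfoldings, write $x\cong y$ if the labelled subtrees rooted at them are isomorphic.

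\begin{lemma}\label{lem:unfold}
$G$ and $H$ are indistinguishable after $d$ iterations of $k$-\WL{} if and only if $U(G)$ and $U(H)$ are isomorphic as labelled rooted forests.
\end{lemma}
\begin{proof}
Let $x$ in $U(G)$ and $y$ in $U(H)$ be nodes of height $2j$ whose labels have the same first component. We show by induction that $x\cong y$ if and only if $\WL_k^j(G,\pi(x))=\WL_k^j(H,\pi(y))$. The case $j=d$ then gives the lemma.

For $j=0$, this is the definition. Let $x$ and $y$ have height $2j+2$. The $k$ children of a node $xw$ carry their indices in their labels. By induction, $xw\cong yw'$ therefore holds exactly if $w$ and $w'$ contribute the same element to the multisets \eqref{eq:wl} of $\pi(x)$ and $\pi(y)$. Hence $x\cong y$ exactly if the atomic types of $\pi(x)$ and $\pi(y)$ and these two multisets agree.

This information is contained in the $\WL_k^{j+1}$-colour. Conversely, a $\WL_k^j$-colour determines all earlier colours, so the multiset \eqref{eq:wl} determines the multisets of all earlier iterations. Together with the atomic type, these make up the $\WL_k^{j+1}$-colour.
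\end{proof}

Let the \emph{sort} of a node be the word obtained by replacing its vertices with blanks. A node is then a pair of a sort and a tuple of at most $k+d$ vertices. Labels and the parent relation depend only on sorts and atomic types. There are at most $(2d+1)k^dn^{k+d}$ nodes.

\subsection{Real Weights}

Choose real numbers $\theta_{j,\tau}$, for $0\le j\le2d$ and $\tau\in[q]$, which are algebraically independent over $\Q$. Let $M(G)$ be the adjacency matrix of $U(G)$ with $\theta_{j,\tau(x)}$ placed on the diagonal at every node $x$ of height $j$. This is a uniform atomic map of arity $k+d$.

\begin{proposition}\label{prop:real}
$M(G)$ and $M(H)$ are cospectral if and only if $U(G)$ and $U(H)$ are isomorphic.
\end{proposition}
\begin{proof}
The backward direction is clear. The elements $\xi_{j,\tau}=\lambda-\theta_{j,\tau}$ are algebraically independent over $\Q$. Let $K_j$ be the field generated by the $\xi_{i,\tau}$ with $i<j$. By Lemma~\ref{lem:schur}, a node $x$ of height $j$ satisfies
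\[
D_x=\xi_{j,\tau(x)}-s_x,\qquad\text{where}\quad s_x=\sum_{c\text{ child of }x}1/D_c\in K_j.
\]
So $D_x$ is an irreducible element of the polynomial ring $K_j[\xi_{j,1},\dots,\xi_{j,q}]$, and distinct elements of this form are not associates. In particular, their reciprocals are linearly independent over $\Q$.

We claim that $D_x=D_y$ implies $x\cong y$ for nodes of equal height. Indeed, it implies $\tau(x)=\tau(y)$ and $s_x=s_y$. By linear independence, the children of $x$ and the children of $y$ have the same multiset of functions $D_c$. The claim follows by induction on the height.

Finally, the characteristic polynomial of $M(G)$ is the product of the $D_x$ over the roots $x$, multiplied by a non-zero element of $K_{2d}$. By unique factorisation, it determines the multiset of the $D_x$ over the roots, and hence $U(G)$.
\end{proof}

\subsection{Unweighted Forests}

Let $S_m$ be the characteristic polynomial of the path on $m-1$ vertices, and let $C_m$ be the monic Chebyshev polynomial of degree $m$. They satisfy
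\[
S_m(t+t^{-1})=\frac{t^m-t^{-m}}{t-t^{-1}},\qquad C_m(t+t^{-1})=t^m+t^{-m}.
\]
Thus $S_{2m}=S_mC_m$ and $C_{2m}=C_m^2-2$, with $C_1=\lambda$. If $m\ge2$ is a power of two, it follows by induction that $C_m\equiv\lambda^m\pmod 2$ and $C_m(0)=\pm2$. So $C_m$ is irreducible by Eisenstein's criterion. The next lemma shows that a large irreducible factor survives multiplication by a polynomial of small degree, followed by a perturbation modulo~$4$.

\begin{lemma}\label{lem:eisenstein}
Let $m\ge2$ be a power of two, and let $A\in\Z[\lambda]$ be monic of degree less than $m$. Every $R\in\Z[\lambda]$ with $R\equiv AC_m\pmod4$ has an irreducible factor of degree at least $m$ over $\Q$.
\end{lemma}
\begin{proof}
Write $C_m=\lambda^m+2E$, so that $E(0)$ is odd. Let $\mu<m$ be the least index at which $A$ has an odd coefficient. Since $R\equiv\lambda^mA\pmod2$, the coefficient $R_{m+\mu}$ is odd and all lower ones are even. For $i<m$, we have $R_i\equiv2(AE)_i\pmod4$. Hence $\nu(R_\mu)=1$, and $\nu(R_i)\ge2$ for $i<\mu$.

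The line through $(\mu,1)$ and $(m+\mu,0)$ has height $1+\mu/m<2$ at $0$. So all other points $(i,\nu(R_i))$ lie above it, and the Newton polygon has an edge of slope $-1/m$.
\end{proof}

Let $G$ have $n$ vertices. All nodes of height $j\ge1$ in $U(G)$ have the same number $c_j$ of children, namely $k$ for odd $j$ and $n$ for even $j$. Define
\[
a_0=1,\qquad a_j=1+c_jN_{j-1}\ \ (j\ge1),\qquad N_j=a_j+4q(2m_j-1),
\]
where $m_j$ is the least power of two greater than $2a_j$.

\begin{definition}
For every node $x$ of height $j$ in $U(G)$, add $4q$ new paths with $2m_j-1$ vertices each. Join $x$ to the midpoints of the first $4\tau(x)$ of them. Let $T(G)$ be the adjacency matrix of the resulting unlabelled forest.
\end{definition}

A vertex of a new path is described by the node $x$, the number of the path, and its place on the path. The last two data become part of the sort. Hence $T$ is an atomic map of arity $k+d$. The paths which remain unattached only serve to make its format independent of the edges of $G$.

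The forest has $n^kN_{2d}$ vertices. Since $m_j\le4a_j$, we have $N_j\le(32q+1)a_j$, and therefore $n^kN_{2d}=O_{k,d}(n^{k+d})$. This number is strictly increasing in $n$.

\begin{proposition}\label{prop:forest}
$T(G)$ and $T(H)$ are cospectral if and only if $U(G)$ and $U(H)$ are isomorphic.
\end{proposition}
\begin{proof}
Either condition implies that $G$ and $H$ have the same number of vertices, so the parameters $a_j$ and $m_j$ are the same for both. The backward direction is then clear.

For the forward direction, root every new path at its midpoint, and let $\Phi_x$ and $D_x$ refer to the enlarged forests. Let $x$ be a node of height $j$ of one of the unfoldings. Write $m=m_j$, $S=S_m$, and $C=C_m$. Below, $c$ ranges over the children of $x$ in the unfolding.

Put $B_x=\prod_c\Phi_c$. Let $A_x$ be the characteristic polynomial of the subtree at $x$ after the paths attached to $x$ itself have been removed. Both are monic integer polynomials, and
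\[
\deg B_x+1=\deg A_x\le a_j<m/2 .
\]
By Lemma~\ref{lem:schur},
\begin{equation}\label{eq:AB}
A_x/B_x=\lambda-\sum_c1/D_c .
\end{equation}
The midpoint $z$ of a path on $2m-1$ vertices has $D_z=S_{2m}/S_m^2=C/S$. Applying Lemma~\ref{lem:schur} again gives
\begin{equation}\label{eq:R}
D_x=\frac{R_x}{B_xC}\quad\text{and}\quad\Phi_x=S^{4\tau(x)}C^{4\tau(x)-1}R_x,\qquad\text{where}\quad R_x=A_xC-4\tau(x)B_xS .
\end{equation}
By Lemma~\ref{lem:eisenstein}, $R_x$ has a monic irreducible factor $\Psi_x$ of degree at least $m$. It has only one, counted with multiplicity, because $\deg R_x<2m$. Moreover, $\Psi_x\ne C$, since $C$ is irreducible and has larger degree than each of $B_x$ and $S$. It follows that the roots of $\Psi_x$ are not roots of $B_xC$, so they are poles of $1/D_x$.

\begin{claim}\label{cl:psi}
If $x$ and $y$ have the same height and $\Psi_x=\Psi_y$, then $x\cong y$.
\end{claim}

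Let $\alpha$ be a root of $\Psi_x$. Evaluating $R_x$ and $R_y$ at $\alpha$ gives
\[
\tau(y)A_x(\alpha)B_y(\alpha)C(\alpha)=4\tau(x)\tau(y)B_x(\alpha)B_y(\alpha)S(\alpha)=\tau(x)A_y(\alpha)B_x(\alpha)C(\alpha).
\]
As $C(\alpha)\neq0$, the number $\alpha$ is a root of $\tau(y)A_xB_y-\tau(x)A_yB_x$. This integer polynomial has degree less than $m$, so it is zero. Comparing leading coefficients yields $\tau(x)=\tau(y)$, and then $A_x/B_x=A_y/B_y$.

For leaves, this proves the claim. Otherwise, \eqref{eq:AB} shows that the sum of the $1/D_c$ is the same over the children of $x$ and over the children of $y$. By induction on the height, non-isomorphic children $c$ and $c'$ have $\Psi_c\ne\Psi_{c'}$. Then $\Psi_c$ does not divide $R_{c'}$, so a root of $\Psi_c$ is a pole of $1/D_c$ but not of $1/D_{c'}$. The functions $1/D_c$ of pairwise non-isomorphic nodes are thus linearly independent. Since isomorphic nodes have the same function $D_c$, every isomorphism type occurs equally often among the children of $x$ and of $y$. This proves Claim~\ref{cl:psi}.

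Now let $m=m_{2d}$. The characteristic polynomial of $T(G)$ is the product of the $\Phi_x$ over the roots $x$ of $U(G)$, multiplied by factors $S_{m_j}C_{m_j}$ from the unattached paths, where $m_j\le m$. Consider its monic irreducible factors of degree at least $m$, other than $C_m$. By \eqref{eq:R}, these are exactly the $\Psi_x$, one for each root $x$. By Claim~\ref{cl:psi}, they determine $U(G)$.
\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:unfold} and Propositions~\ref{prop:real} and~\ref{prop:forest}.

\section{Optimality of the Arity}

We first give a criterion for $r$-similarity, which is used in both lower bounds, and then prove Theorem~\ref{thm:arity}.

\subsection{Parity Templates and Sweeps}

A \emph{parity template} consists of a graph $F$, whose vertices are called \emph{sites}, a finite set $Y$ of \emph{variables}, a set $N(u)\subseteq Y$ for every site $u$, and a set $Q$ of sites called \emph{equations}. We require that $N(u)\ne\emptyset$ for $u\in Q$.

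For $b\in\F^Q$, define a graph $F_b$ as follows. Its vertices are the pairs $(u,\alpha)$ of a site $u$ and an assignment $\alpha\in\F^{N(u)}$, subject to
\[
\sum_{x\in N(u)}\alpha(x)=b(u)\qquad\text{if }u\in Q .
\]
Two vertices $(u,\alpha)$ and $(u',\alpha')$ are adjacent if $uu'\in E(F)$ and $\alpha$ and $\alpha'$ agree on $N(u)\cap N(u')$. The vertices with site $u$ form the \emph{fibre} of $u$. It is non-empty, and its size does not depend on $b$. A site with $N(u)=\emptyset$ is \emph{plain}; its fibre is a single vertex.

We view $\F^{N(u)}$ as a subspace of $\F^Y$ and write $\one_u$ for the indicator vector of $N(u)$. For $X\subseteq Q$, put $\partial X=\sum_{u\in X}\one_u$.

\begin{definition}
An \emph{$r$-sweep} consists of a vector $y\in\F^Y$, sets $\emptyset=X_0,X_1,\dots,X_\ell\subseteq Q$, and sets $P_0,\dots,P_\ell$ of at most $r$ sites each, such that
\begin{enumerate}[label=(S\arabic*),noitemsep]
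\item $X_t\sd X_{t+1}\subseteq P_t$ for all $t<\ell$,\label{s1}
\item the vector $y_t\coloneqq y+\partial X_t$ is supported on $\bigcup_{u\in P_t}N(u)$ for all $t\le\ell$,\label{s2}
\item $\partial X_\ell=0$.\label{s3}
\end{enumerate}
The sweep is \emph{odd} for $b$ if $\sum_{u\in X_\ell}b(u)=1$.
\end{definition}

Adding plain sites to a template does not create odd sweeps.

\begin{lemma}\label{lem:sweep}
If no $r$-sweep is odd for $b$, then $F_0$ and $F_b$ are $r$-similar.
\end{lemma}
\begin{proof}
Fix a format of arity at most $r$. We show that $\tr(A_0\cdots A_{\ell-1})$ is the same on $F_0$ and $F_b$ for all real atomic maps $A_0,\dots,A_{\ell-1}$ of this format.

The trace is a sum over sequences of sorts and of tuples $\bv_0,\dots,\bv_{\ell-1}$. Each summand has the form $\prod_tf_t(\atp(\bv_t\bv_{t+1}))$, with indices taken modulo $\ell$. Let $I_t$ be the set of positions of $\bv_t$, these sets being disjoint, and let $(u_p,\alpha_p)$ be the vertex at position $p$. Fix the sorts and the sites $u_p$, so that only the sum over the $\alpha_p$ remains.

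The atomic type of $\bv_t\bv_{t+1}$ is determined, in a way that does not depend on $b$, by the bits
\[
\alpha_p(x)+\alpha_{p'}(x),\qquad p,p'\in I_t\cup I_{t+1},\quad x\in N(u_p)\cap N(u_{p'}).
\]
Expand $f_t$ into characters of these bits. This writes $f_t$ as a linear combination, with coefficients independent of $b$, of functions
\[
\prod_{p\in I_t}(-1)^{\langle\rho_p,\alpha_p\rangle}\prod_{p\in I_{t+1}}(-1)^{\langle\sigma_p,\alpha_p\rangle},\qquad \rho_p,\sigma_p\in\F^{N(u_p)}.
\]
Every bit involves its variable twice. Hence each of these functions satisfies
\begin{equation}\label{eq:flow}
\sum_{p\in I_t}\rho_p=\sum_{p\in I_{t+1}}\sigma_p\qquad\text{in }\F^Y .
\end{equation}

Choose one such function for each $t$. Summing their product over all $\alpha_p$ gives the term
\[
\prod_p\ \sum_{\alpha_p}(-1)^{\langle\rho_p+\sigma_p,\alpha_p\rangle}.
\]
The factor for $p$ vanishes unless $\rho_p+\sigma_p=\varepsilon_p\one_{u_p}$ for some $\varepsilon_p\in\F$, where $\varepsilon_p=0$ if $u_p\notin Q$. In that case, it equals the size of the fibre, multiplied by $(-1)^{b(u_p)}$ if $\varepsilon_p=1$. So either the term vanishes for both graphs, or its values on $F_0$ and $F_b$ differ by the sign
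\begin{equation}\label{eq:sign}
\prod_{p\,:\,\varepsilon_p=1}(-1)^{b(u_p)} .
\end{equation}

In the second case, put $P_t=\{u_p\mid p\in I_t\}$ and $y=\sum_{p\in I_0}\sigma_p$, where $I_\ell=I_0$. Starting from $X_0=\emptyset$, obtain $X_{t+1}$ from $X_t$ by toggling the site $u_p$ once for every $p\in I_t$ with $\varepsilon_p=1$. By \eqref{eq:flow} and induction,
\[
y+\partial X_t=\sum_{p\in I_t}\sigma_p\qquad\text{for all }t\le\ell .
\]
This is an $r$-sweep. It is not odd, so the sign \eqref{eq:sign} is $+1$. Hence the traces agree.

The real atomic maps of the format are closed under transposition and span all atomic maps. Theorem~\ref{thm:specht} therefore provides an orthogonal $X$ with $XA(F_0)=A(F_b)X$ for all of them. The all-ones matrix is atomic, so $X\one=\pm\one$. After a change of sign, $X\one=\one$, and then $X^T\one=\one$ by orthogonality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:arity}}

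Put $r=k+d-1\geq1$ and $\beta=(4r+1)\big(2k(2r+1)+1\big)$. Take the complete $\beta$-ary rooted tree with leaves at depth $d$. Add $k-1$ \emph{apex} vertices which are adjacent to each other and to all tree vertices, and call the result $F$.

We turn $F$ into a template. The variables are the edges of $F$, the set $N(u)$ consists of the edges incident with $u$, and every site is an equation. Thus $\partial X$ is the edge cut of $X$. Let $b$ be the indicator vector of one vertex. The graphs $F_0$ and $F_b$ are the CFI graphs of $F$ in the form used by Roberson \cite{Roberson}. The inequality in the next lemma is due to him; we include its short proof.

\begin{lemma}\label{lem:dist}
$\hom(F,F_0)>\hom(F,F_b)$, and graphs with different values of $\hom(F,-)$ are distinguished after $d$ iterations of $k$-\WL.
\end{lemma}
\begin{proof}
Every homomorphism $F\to F_b$ projects to an endomorphism $\psi$ of $F$. The lifts of a given $\psi$ to $F_b$ are the solutions of a linear system over $\F$, and its lifts to $F_0$ are the solutions of the associated homogeneous system. So there are at least as many lifts to $F_0$ as to $F_b$. The identity has a lift to $F_0$. It has none to $F_b$, since adding up all parity constraints would give $0=1$.

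For the second assertion, consider the analogue of $F$ built from the tree of depth $j$. Let $h_j(\bv)$ count its homomorphisms to $G$ which send the apices to $v_1,\dots,v_{k-1}$ and the root to $v_k$. Then $h_0(\bv)$ depends only on $\atp(G,\bv)$, and
\[
h_{j+1}(\bv)=h_0(\bv)\Big(\sum_{w\,:\,v_kw\in E(G)}h_j(\bv[k/w])\Big)^{\beta}.
\]
By induction, $h_j(\bv)$ is a function of $\WL_k^j(G,\bv)$. Finally, $\hom(F,G)=\sum_{\bv}h_d(\bv)$.
\end{proof}

\begin{lemma}\label{lem:nosweep}
No $r$-sweep of this template is odd for $b$.
\end{lemma}
\begin{proof}
Suppose that there is one. Since $F$ is connected, \ref{s3} and oddness force $X_\ell=V(F)$. By \ref{s2}, every edge in the support of $y_t$ has an end in $P_t$.

We construct tree vertices $z_0,\dots,z_d$, with $z_j$ at depth $j$, and times $s_j<t_j$. Let $W_0$ consist of the $k-1$ apices and the root $z_0$, and let $W_j=\{z_j\}$ for $j\ge1$. We maintain two conditions:
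\begin{enumerate}[label=(\alph*),noitemsep]
\item the subtree rooted at $z_j$ is contained in $X_{s_j}\sd X_{t_j}$;\label{ia}
\item $W_0\cup\dots\cup W_{j-1}\subseteq P_t$ whenever $s_j\le t\le t_j$.\label{ib}
\end{enumerate}
For $j=0$, take $s_0=0$ and $t_0=\ell$.

Let $j<d$ and $s=s_j$. For $s\le t\le t_j$, let $\omega(t)$ be the number of children of $z_j$ in $X_s\sd X_t$. Then $\omega(s)=0$ and $\omega(t_j)=\beta$. By \ref{s1}, $\omega$ changes by at most $r$ in each step.

Every $w\in W_j$ is adjacent to all children $c$ of $z_j$. Let $\kappa_w$ be the number of children with $y_s(wc)=1$. If $w\notin P_t$, then $y_t(wc)=0$ for all but at most $r$ children. Moreover,
\[
y_t(wc)=y_s(wc)+[w\in X_s\sd X_t]+[c\in X_s\sd X_t].
\]
So $w\notin P_t$ implies that $\omega(t)$ is within distance $r$ of $\kappa_w$ or of $\beta-\kappa_w$. Over all $w\in W_j$, this singles out at most $2k(2r+1)$ values. By the choice of $\beta$, some block $\{a,\dots,a+4r\}\subseteq\{0,\dots,\beta-1\}$ avoids all of them. Whenever $\omega(t)$ lies in this block, $W_j\subseteq P_t$.

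Let $t_{j+1}$ be the first time after $s$ with $\omega>a+3r$. Let $s_{j+1}\ge s$ be the last time before $t_{j+1}$ with $\omega<a+r$. Then $\omega$ lies in the block from $s_{j+1}$ to $t_{j+1}$ inclusive, which gives \ref{ib}.

Furthermore, more than $2r$ children of $z_j$ lie in $X_{s_{j+1}}\sd X_{t_{j+1}}$. The subtree of one of them, say $z_{j+1}$, avoids $P_{s_{j+1}}\cup P_{t_{j+1}}$. Both $y_{s_{j+1}}$ and $y_{t_{j+1}}$ vanish on the edges of this subtree. Their sum is the cut of $X_{s_{j+1}}\sd X_{t_{j+1}}$, so the whole subtree lies on the same side of that cut as $z_{j+1}$. This gives \ref{ia}.

At the end, $z_d\in X_{s_d}\sd X_{t_d}$. By \ref{s1}, $z_d\in P_t$ for some $t$ with $s_d\le t<t_d$. By \ref{ib}, this set $P_t$ contains the $k+d>r$ vertices of $W_0\cup\dots\cup W_d$, a contradiction.
\end{proof}

To reach any sufficiently large number of vertices, add isolated plain sites to the template. This creates no odd sweep. It does not change the counts in Lemma~\ref{lem:dist} either, because $F$ has no isolated vertex. Theorem~\ref{thm:arity} now follows from Lemmas~\ref{lem:sweep}, \ref{lem:dist}, and~\ref{lem:nosweep}.\qed

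\section{The Stable Colouring}

For Theorem~\ref{thm:stable}, we need a linear system which can be refuted by determining one variable at a time, but which has no odd sweep of small width. We obtain it from a linear circuit.

\subsection{A Circuit with Rigid Inputs}

A \emph{circuit} $\Gamma$ is a directed acyclic graph whose vertices are called \emph{gates}. Some gates are designated as \emph{inputs}; they form the set $\In(\Gamma)$ and have no in-neighbours. Every other gate \emph{reads} its possibly empty set of in-neighbours.

A \emph{state} assigns an element of $\F$ to every gate. A non-input gate is \emph{violated} if its value differs from the sum of the values it reads. Distances between states are Hamming distances. The \emph{diameter on $X$} of a collection of states is the largest distance between their restrictions to the set of gates $X$.

Fix $L\ge1$, and put $\Delta=64+2\lceil\log L\rceil$ and $m_i=2^{i+10}\Delta$. The first lemma is the usual random construction of a unique-neighbour expander, cf.\ \cite{SS}.

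\begin{lemma}\label{lem:hash}
Let $e=2^i$ with $i\geq0$, and let $s\le2^{11}L\Delta e$. There is a matrix $\Lambda\in\F^{m_i\times s}$ with $\Delta$ ones in each column such that $|\Lambda x|\ge\Delta|x|/2$ whenever $e/4<|x|\le4e$.
\end{lemma}
\begin{proof}
Split the rows into $\Delta$ blocks of size $2^{10}e$. Each column receives a one at a uniformly random row of each block, independently.

Fix $x$ of weight $t$ with $e/4<t\le4e$, and reveal the $t\Delta$ choices of its columns one after another. Each choice repeats an earlier row with conditional probability at most $t/(2^{10}e)\le2^{-8}$. If there are at most $t\Delta/4$ repetitions, then at least $t\Delta/2$ rows are hit exactly once, and $|\Lambda x|\ge t\Delta/2$. So $x$ fails with probability at most $2^{t\Delta}\cdot2^{-8t\Delta/4}=2^{-t\Delta}$.

There are at most $(3s/t)^t\le(2^{15}L\Delta)^t$ vectors of weight $t$, and $2^\Delta\ge2^{\Delta/2}\Delta\ge2^{32}L\Delta$. The total failure probability is at most $\sum_{t\ge1}2^{-17t}<1$.
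\end{proof}

We say that a set $X'$ of $m_i$ gates \emph{hashes} a set of gates $X$ if the gates of $X'$ read those of $X$ according to the rows of such a matrix.

Define circuits $\Gamma_0,\dots,\Gamma_L$, where $\Gamma_i$ has $m_i$ inputs. The circuit $\Gamma_0$ has $m_0$ inputs and, for each input, one further gate which reads only that input. For $i<L$, the circuit $\Gamma_{i+1}$ consists of $m_{i+1}$ new inputs, two copies $A$ and $B$ of $\Gamma_i$, and a set $Z$ of $m_i$ new gates. The gates in $\In(A)$ and $\In(B)$ cease to be inputs, and are wired so that
\begin{equation}\label{eq:wiring}
\In(A)\text{ hashes }\In(\Gamma_{i+1}),\qquad\In(B)\text{ hashes all of }A,\qquad Z\text{ hashes all of }B .
\end{equation}
We have $|\Gamma_0|=2m_0$ and $|\Gamma_{i+1}|=2|\Gamma_i|+3m_i$, so $|\Gamma_i|\le2^{i+11}(i+1)\Delta$ by induction. Hence Lemma~\ref{lem:hash} applies to all three sets hashed in \eqref{eq:wiring}. Each level adds at most $\Delta$ readers to a gate, so every gate of $\Gamma_L$ has at most $1+L\Delta$ readers.

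\begin{lemma}\label{lem:rigid}
Let $0\le i\le L$. Consider a finite sequence of states of $\Gamma_i$ in which each state has fewer than $2^i$ violated gates and consecutive states have distance at most $2^i$. Then its diameter on $\In(\Gamma_i)$ is at most $2^i$.
\end{lemma}
\begin{proof}
Two states of $\Gamma_0$ without violated gates have even distance. So for $i=0$ the sequence is constant.

Assume the lemma for $i$, and put $e=2^i$. Consider a sequence of states of $\Gamma_{i+1}$ with fewer than $2e$ violated gates each and with steps of size at most $2e$.

\begin{claim}\label{cl:hash}
Let $X'$ hash $X$ as in \eqref{eq:wiring}. If an interval of the sequence has diameter at most $4e$ on $X'$, then it has diameter at most $e/4$ on $X$.
\end{claim}

Otherwise, choose two states in the interval whose difference $x$ on $X$ has weight more than $e/4$, and which are as close in time as possible. Then $|x|\le e/4+2e\le4e$. Their difference on $X'$ agrees with $\Lambda x$ except at gates which are violated in one of the two states. Its weight therefore exceeds $\Delta e/8-4e\ge4e$. This contradiction proves Claim~\ref{cl:hash}.

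Applied to two consecutive states, the claim shows that every step has size at most $e/4$ on $A$, and likewise on $B$.

Call a time \emph{good} if the restriction of the state to $A$, viewed as a state of $\Gamma_i$, has fewer than $e$ violated gates. Call it \emph{bad} otherwise. At a bad time, the restriction to $B$ has fewer than $e$ violated gates. By the induction hypothesis for $B$, every interval of bad times has diameter at most $e$ on $\In(B)$. By Claim~\ref{cl:hash}, it has diameter at most $e/4$ on $A$.

Consequently, successive good times have distance at most $3e/4$ on $A$. The induction hypothesis for $A$ applies to the subsequence of good times, and bounds its diameter on $\In(A)$ by $e$. If there is a good time, then every bad time is within distance $e/2$ on $A$ of a good one. If there is none, the whole sequence is an interval of bad times. In both cases, the whole sequence has diameter at most $2e$ on $\In(A)$. By Claim~\ref{cl:hash}, its diameter on $\In(\Gamma_{i+1})$ is at most $e/4\le2^{i+1}$.
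\end{proof}

\subsection{From Circuits to Graphs}

We modify $\Gamma_L$ in two steps. First, add a new gate $g_0$, which becomes the only input. Arrange the former inputs in a chain, in which the first reads $g_0$ and each other one reads its predecessor. In the resulting circuit $\Gamma'$, every gate has at most $f\coloneqq2+L\Delta$ readers.

Secondly, for each gate $g$ of $\Gamma'$ with readers $h_1,\dots,h_j$, insert new gates $g^1,\dots,g^j$. Let $g^1$ read $g$, let $g^{i+1}$ read $g^i$, and let $h_i$ read $g^i$ in place of $g$. The resulting circuit $\Gamma''$ has $O(2^LL^2\Delta^2)$ gates. Each has at most two readers, and $g_0$ has exactly one.

If a state of $\Gamma''$ has $\eta$ violated gates, then its restriction to $\Gamma'$ has at most $f\eta$. Indeed, a gate $h$ violated in the restriction is either violated in $\Gamma''$, or it reads in $\Gamma'$ a gate $g$ for which some $g^i$ is violated in $\Gamma''$.

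Now define a template. There is a variable $x_g$ for every gate $g\ne g_0$ of $\Gamma''$. The sites are as follows.
\begin{itemize}
\item Every gate $g$ is an equation. The set $N(g)$ consists of the variables $x_h$ for the readers $h$ of $g$, together with $x_g$ if $g\neq g_0$. So $1\le|N(g)|\le3$.
\item Every variable $x$ is a site outside $Q$, with $N(x)=\{x\}$. It is adjacent to the gates $g$ with $x\in N(g)$.
\item Enumerate the sites so far as $u_1,\dots,u_K$. Add a path of plain sites $p_0,\dots,p_K$, and join $p_i$ to $u_i$ for $i\ge1$. Add a plain site, the \emph{hub}, adjacent to all $p_i$.
\item Add plain sites adjacent only to the hub, called \emph{pendants}, so many that they make up more than half of the vertices of $F_0$.
\end{itemize}
Let $b$ be the indicator vector of $g_0$.

\begin{lemma}\label{lem:circuit-sweep}
If $6rf<2^L$, then no $r$-sweep of this template is odd for $b$.
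\end{lemma}
\begin{proof}
Identify a set $X$ of gates with the state that is one exactly on $X$. The coordinate $x_g$ of $\partial X$ is the value of $g$ plus the sum of the values read by $g$. So $\partial X$ is the indicator vector of the violated gates.

In an $r$-sweep, \ref{s2} gives $|\partial X_t|=|y_t+y_0|\le6r$. The restrictions of the $X_t$ to $\Gamma_L$ thus have at most $6rf<2^L$ violated gates. By \ref{s1}, their steps have size at most $r\le2^L$. If the sweep is odd, then $g_0\in X_\ell$, and no gate is violated in $X_\ell$ by \ref{s3}. Hence $X_\ell$ contains all $m_L>2^L$ inputs of $\Gamma_L$. Since $X_0$ contains none, this contradicts Lemma~\ref{lem:rigid}.
\end{proof}

\begin{lemma}\label{lem:cr}
$1$-\WL{} distinguishes $F_0$ and $F_b$.
\end{lemma}
\begin{proof}
Colour the disjoint union of $F_0$ and $F_b$ by its coarsest equitable partition. We first check that the colour of a vertex determines its site. The hubs are the vertices of largest degree. Among their neighbours, the pendants have degree one, $p_0$ has degree two, and all other $p_i$ have degree at least three. Walking along the path from $p_0$ identifies each $p_i$. The fibre of $u_i$ consists of the remaining neighbours of $p_i$.

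Call a variable $x$ \emph{fixed} if any two vertices with site $x$ and the same colour carry the same bit, whichever graphs they belong to. We show that every $x_g$ is fixed, treating the gates in reverse topological order. So let $g\ne g_0$, and assume that $x_h$ is fixed for all readers $h$ of $g$.

Suppose that $(g,\alpha)$ and $(g,\alpha')$ have the same colour. For each reader $h$, their unique neighbours with site $x_h$ have the same colour, so $\alpha(x_h)=\alpha'(x_h)$. Both assignments have even parity, and therefore $\alpha(x_g)=\alpha'(x_g)$ as well.

Now let $(x_g,c)$ and $(x_g,c')$ have the same colour. If one of them has a neighbour with site $g$, then the other has such a neighbour of the same colour, and $c=c'$ by the previous paragraph. If neither has one, then $N(g)=\{x_g\}$ and $c=c'=1$. So $x_g$ is fixed.

Finally, $N(g_0)$ consists of a single variable $x$. The only vertex with site $g_0$ is adjacent to $(x,0)$ in $F_0$, and to $(x,1)$ in $F_b$. Since $x$ is fixed, these two vertices with site $g_0$ have different colours. Each of these colours occurs in only one of the graphs.
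\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Without the pendants, $F_0$ has at most $\gamma\,2^LL^2\Delta^2$ vertices, for an absolute constant $\gamma$. Given a large $n$, choose the largest $L$ for which this bound is less than $n/2$, and add pendants until there are $n$ vertices. Then $L=\Theta(\log n)$ and $\Delta=O(\log\log n)$, so
\[
\frac{2^L}{6f}=\Omega\!\left(\frac{n}{(\log n\,\log\log n)^3}\right).
\]
For large $n$, this exceeds $r=\lfloor n/\log^4n\rfloor$. By Lemmas~\ref{lem:circuit-sweep} and~\ref{lem:sweep}, the graphs $F_0$ and $F_b$ are $r$-similar. By Lemma~\ref{lem:cr}, $1$-\WL{} distinguishes them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pw}]
Let $R$ be a graph with a path decomposition into bags $B_1,\dots,B_\ell$ of size at most $r$, where we may assume $\ell\ge2$. Take one sort of length $|B_t|$ for every $t$, and view the tuples of this sort as maps $B_t\to V(G)$. Let $A_t(G)$ have entry one at a pair of tuples of sorts $t$ and $t+1$ if they are homomorphisms from $R[B_t]$ and $R[B_{t+1}]$ which agree on $B_t\cap B_{t+1}$. Let all other entries be zero.

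These maps are atomic, and $\hom(R,G)=\one^TA_1(G)\cdots A_{\ell-1}(G)\one$. This number is preserved by the matrix $X$ of Definition~\ref{def:similar}. Hence $r$-similar graphs are homomorphism indistinguishable over the graphs of pathwidth less than $r$, and Theorem~\ref{thm:stable} applies.
\end{proof}

\section{Conclusion}

Indistinguishability after $d$ iterations of $k$-\WL{} is cospectrality with respect to one atomic matrix map, and for $d\ge1$ the least possible arity of such a map is exactly $k+d$. For the stable colouring, the least arity on $n$-vertex graphs lies between $n/\log^4n$ and $n$.

Two questions remain open. The map $M$ is uniform but has transcendental entries, while the map $T$ has entries $0$ and $1$ but uses paths whose lengths depend on $n$. We do not know whether a uniform map of arity $k+d$ with integer entries exists. We also do not know the exact order of the arity in the stable case, and in particular whether it is $o(n)$ for $1$-\WL.

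\begin{thebibliography}{99}\small

\bibitem{AIP} A.~Alzaga, R.~Iglesias, and R.~Pignol. Spectra of symmetric powers of graphs and the Weisfeiler--Lehman refinements. \emph{J. Combin. Theory Ser. B} 100, 2010. arXiv:0801.2322.

\bibitem{AFKV} V.~Arvind, F.~Fuhlbr\"uck, J.~K\"obler, and O.~Verbitsky. On a hierarchy of spectral invariants for graphs. \emph{STACS}, 2024. arXiv:2310.04391.

\bibitem{BP} A.~Rahnamai Barghi and I.~Ponomarenko. Non-isomorphic graphs with cospectral symmetric powers. \emph{Electron. J. Combin.} 16, 2009.

\bibitem{BG} C.~Berkholz and M.~Grohe. Limitations of algebraic approaches to graph isomorphism testing. \emph{ICALP}, 2015. arXiv:1502.05912.

\bibitem{CFI} J.-Y.~Cai, M.~F\"urer, and N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12:389--410, 1992.

\bibitem{Cerny} M.~\v{C}ern\'y. On numbers of simplicial walks and equivalent canonizations for graph recognition. \emph{LATIN}, 2026. arXiv:2601.09506.

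\bibitem{DGR} H.~Dell, M.~Grohe, and G.~Rattan. Lov\'asz meets Weisfeiler and Leman. \emph{ICALP}, 2018. arXiv:1802.08876.

\bibitem{Furer} M.~F\"urer. On the power of combinatorial and spectral invariants. \emph{Linear Algebra Appl.} 432:2373--2380, 2010.

\bibitem{Gai} J.~Gai, Y.~Du, B.~Zhang, H.~Maron, and L.~Wang. Homomorphism expressivity of spectral invariant graph neural networks. \emph{ICLR}, 2025. arXiv:2503.00485.

\bibitem{GRS} M.~Grohe, G.~Rattan, and T.~Seppelt. Homomorphism tensors and linear equations. \emph{Advances in Combinatorics} 2025:4. arXiv:2111.11313.

\bibitem{LV} M.~Lichter and H.~Vinall-Smeeth. An almost-tight size lower bound for bounded treewidth homomorphism-distinguishability. arXiv:2611.03579, 2026.

\bibitem{Liu} P.~Liu. A tree distinguishing polynomial. \emph{Discrete Appl. Math.} 288, 2021. arXiv:1904.03332.

\bibitem{MR} G.~L.~Miller and J.~H.~Reif. Parallel tree contraction, part 2: further applications. \emph{SIAM J. Comput.} 20, 1991.

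\bibitem{Neukirch} J.~Neukirch. \emph{Algebraic Number Theory}. Springer, 1999.

\bibitem{PTC} W.~J.~Paul, R.~E.~Tarjan, and J.~R.~Celoni. Space bounds for a game on graphs. \emph{Math. Systems Theory} 10, 1977.

\bibitem{RS} G.~Rattan and T.~Seppelt. Weisfeiler--Leman and graph spectra. \emph{SODA}, pages 2268--2285, 2023. Numbering follows the full version, arXiv:2103.02972.

\bibitem{Roberson} D.~E.~Roberson. Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree. arXiv:2206.10321, 2022.

\bibitem{Schwenk} A.~J.~Schwenk. Almost all trees are cospectral. In \emph{New Directions in the Theory of Graphs}. Academic Press, 1973.

\bibitem{Seppelt} T.~Seppelt. \emph{Homomorphism Indistinguishability}. PhD thesis, RWTH Aachen University, 2024.

\bibitem{SS} M.~Sipser and D.~A.~Spielman. Expander codes. \emph{IEEE Trans. Inform. Theory} 42, 1996.

\bibitem{Tinhofer} G.~Tinhofer. Graph isomorphism and theorems of Birkhoff type. \emph{Computing} 36, 1986.

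\bibitem{YLZH} Q.~Yu, F.~Liu, H.~Zhang, and Z.~Heng. Note on graphs with irreducible characteristic polynomials. \emph{Linear Algebra Appl.} 629, 2021.

\end{thebibliography}

\end{document}
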